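\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\z}{\zeta}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\title{Equilibrium Voids in a Stressed 2D Solid: From the Circle to the Griffith Crack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
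We construct non-circular equilibrium shapes for a void with surface energy in a 2D linearly elastic solid under equibiaxial stress. There is a smooth convex equilibrium for every area below the instability threshold of the circular void. These voids converge to the circle at the threshold, and to the Griffith crack of critical length as the area tends to zero. Suo and Wang predicted such equilibria in 1994 from an elliptical approximation. The thin voids, however, are not close to ellipses. They are parabolic lenses, and the curvature at their tips is $\exp((\pi+o(1))a/b)$, where $a/b$ is the aspect ratio. The main tools are a mountain pass argument among convex bodies and a conformal formulation of the elastic problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper constructs large-amplitude equilibrium shapes for a void in a stressed elastic solid whose atoms can move along the void surface. The solid is isotropic, linearly elastic and two-dimensional, with plane modulus $E'$ and surface energy $\gamma$. It carries an equibiaxial stress $\sigma$ at infinity. We measure stress in units of $\sigma$ and length in units of $\gamma E'/\sigma^2$. In terms of the Airy stress function, one then seeks a compact void $K\subset\R^2$ bounded by a smooth Jordan curve, a function $U$ on $\Omega=\R^2\setminus K$ and a constant $\lam$ such that
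\begin{align}
\Delta^2U=0\ \text{ in }\Omega,&\qquad D^2U-I\in L^2(\Omega),\label{P1}\\
U=|\nabla U|=0&\quad\text{on }\p K,\label{P2}\\
\kappa=\tfrac12T^2+\lam&\quad\text{on }\p K.\label{P3}
\end{align}
Here $\kappa$ is the curvature, positive for a convex void, and $T=\Delta U$ is the trace of the stress. On $\p K$ it equals the hoop stress. Condition \eqref{P2} says that the surface is traction free, and \eqref{P3} that the chemical potential is constant. The only parameter is the area, which we write as
\[
|K|=\pi\Lam^2.
\]
The disc of radius $\Lam$, on whose boundary $T=2$, is a solution for every $\Lam$.

The competition between elastic and surface energy goes back to Griffith \cite{Gri}. Among straight cracks he found a single unstable equilibrium, which in our units has half-length $2/\pi$ and energy $4/\pi$. Asaro and Tiller \cite{AT} and Grinfeld \cite{Grin} later showed that the same competition destabilizes a flat surface. Spencer and Meiron \cite{SM} computed the resulting periodic equilibria and saw them sharpen towards cusps. Kohlert, Kassner and Misbah \cite{KKM} carried this computation to much smaller tip radii.

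For voids, the basic picture is due to Suo and Wang \cite{SW}; see also Gao \cite{Gao}. They showed that the disc loses stability at $\Lam=3/8$. Restricting the energy to ellipses, they found an unstable non-circular equilibrium for each $\Lam<3/8$. It merges with the disc as $\Lam\to3/8$ and becomes the Griffith crack as $\Lam\to0$, and it is the barrier that a rounded void must cross in order to collapse into a slit. Non-circular ellipses do not satisfy \eqref{P3}, so this is an approximation. Simulations of the evolution problem \cite{WS} show voids growing noses that sharpen into crack tips. Anisotropic surface energies are treated numerically in \cite{SMV}.

Rigorous work has concentrated on stable configurations. Existence and regularity of minimizers were obtained for strained films in \cite{FFLMo,FM} and for voids in \cite{FFLMi}. Capriani, Julin and Pisante \cite{CJP} proved a second order minimality criterion and deduced that the round cavity is minimal under small loads. Stability under surface diffusion is studied in \cite{FJM}. For the crack tips of the Griffith energy itself, see \cite{LLN}. To our knowledge, neither the existence of the equilibria predicted by Suo and Wang throughout their range, nor the degeneration of smooth equilibria into a crack, has been proved. We prove both, and we determine how the degeneration takes place.

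\begin{thm}\label{thm:main}
For every $\Lam\in(0,\frac38)$ there is a solution $K_\Lam$ of \eqref{P1}--\eqref{P3} of area $\pi\Lam^2$ which is not a disc. Its boundary is $C^\infty$ with positive curvature, and $\lam\ge0$. Up to rigid motions, the following hold.
\begin{enumerate}[label=(\alph*)]
\item As $\Lam\to\frac38$, $K_\Lam$ converges in the Hausdorff metric to the disc of radius $\frac38$.
\item As $\Lam\to0$, $K_\Lam$ converges to the Griffith crack $[-\frac2\pi,\frac2\pi]\times\{0\}$.
\item Let $[-a,a]\times\{0\}$ be a diameter of $K_\Lam$, and let $2b$ be the length of the longest vertical chord. As $\Lam\to0$ we have $b\sim\frac{3\pi^2}{16}\Lam^2$, and the two faces of $K_\Lam$ are given by
\[
y=\pm b\Big(1-\frac{x^2}{a^2}\Big)+o(b),
\]
uniformly for $|x|\le a$. The largest curvature $\kappa_{\max}$ on either half $\{\pm x\ge0\}$ of $\p K_\Lam$ satisfies
\begin{equation}\label{law}
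\log\kappa_{\max}\sim\frac{\pi a}{b}\sim\frac{32}{3\pi^2\Lam^2}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item The void $K_\Lam$ lies at the top of the energy barrier around the disc. See Theorem \ref{thm:pass} for the precise statement.
\item An ellipse with semi-axes $a,b$ has tip curvature $a/b^2$. Thus the elliptical approximation predicts both ends of the family correctly, but not the shape of the thin voids.
\item A strong sensitivity to the tip radius was observed numerically for periodic surfaces in \cite{KKM}. Formula \eqref{law} suggests an explanation, but we prove nothing about the periodic problem.
\item We do not claim that $K_\Lam$ is unique, symmetric, or continuous in $\Lam$.
\end{enumerate}
\end{rmk}

Our approach starts from the fact that passing to the convex hull lowers the energy and raises the area. We therefore look for a mountain pass among convex bodies of area \emph{at least} $\pi\Lam^2$, where convexity exerts no force. We then show that the area constraint is active, since otherwise linear maps would supply two independent directions of descent. To analyze the tips we use a Riemann map onto $\Omega$. In these coordinates the hoop stress solves an integral equation whose kernel is nonnegative for convex voids. It yields the law $r\,d\al/dr\approx-\al^2/4\pi$ for the opening angle $\al$ at distance $r$ from a tip, and this integrates to \eqref{law}.

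Section \ref{sec:var} introduces the energy and bounds it from both sides. Section \ref{sec:holo} derives the conformal formulation, and Section \ref{sec:reg} shows that stationary convex voids are smooth. In Section \ref{sec:pass} we construct $K_\Lam$ and prove parts (a) and (b). Part (c) is proved in Section \ref{sec:tip}.

\section{Formulation for Variational Analysis}\label{sec:var}

Let $\HH=\{V\in H^2_{\rm loc}(\R^2):D^2V\in L^2\}$, and let $\|\cdot\|$ be the norm of $L^2(\R^2)$. The Laplacian maps $\HH$ onto $L^2$, and $\|D^2V\|=\|\Delta V\|$. For a compact set $K$ with nonempty interior, the elastic energy released by removing $K$ is
\[
\Rel(K)=\min\big\{\tfrac12\|\Delta V\|^2:\ V\in\HH,\ V=\tfrac12|x|^2\text{ on }K\big\}.
\]
With $V$ the minimizer, put $U=\frac12|x|^2-V$, $T=\Delta U$ and $f=\Delta V=2-T$. Then
\begin{equation}\label{orth}
\int f\,\Delta W=0\quad\text{for all }W\in\HH\text{ vanishing on }K,
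\end{equation}
so $U$ solves \eqref{P1}--\eqref{P2} and vanishes on $K$. The functional $\Rel$ is increasing under inclusion, invariant under rigid motions, and homogeneous of degree two. For a disc, $f=2\cdot\mathbf 1_K$. With $P$ denoting perimeter, the total energy is
\[
E(K)=P(K)-\Rel(K).
\]
A \emph{convex body} is a compact convex set with nonempty interior. Convex bodies carry the Hausdorff metric. We write $\tau$ and $n$ for the unit tangent and the outer normal of $K$, and $e_\theta=(\cos\theta,\sin\theta)$.

\subsection{The First Variation}

\begin{lemma}\label{lem:var}
The functions $f\in L^2$ and $U\in H^2_{\rm loc}$ depend continuously on the convex body $K$. If $\Phi_t$ is the flow of $X\in C_c^\infty(\R^2;\R^2)$, then $\Rel(\Phi_tK)=\Rel(K)+t\,\delta\Rel[X]+O(t^2)$, locally uniformly in $K$, where
\begin{equation}\label{dR}
\delta\Rel[X]=\int\tfrac12T^2\dv X-T\,\big(2DX:D^2U+\Delta X\cdot\nabla U\big).
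\end{equation}
\end{lemma}

\begin{proof}
If $K_1\subset K_2$, then \eqref{orth} gives $\|f_2-f_1\|^2=2\Rel(K_2)-2\Rel(K_1)$. Put the origin inside $K$. Every nearby body lies between $(1-\eps)K$ and $(1+\eps)K$, so $f$ is continuous by monotonicity and homogeneity. All the functions $U$ concerned vanish on a fixed disc, so Poincar\'e's inequality gives the continuity of $U$.

Next, $\Rel(\Phi_tK)$ is the minimum of $J_t(u)=\frac12\|2-\Delta(u\circ\Phi_t^{-1})\|^2$ over all $u\in\frac12|x|^2+\HH$ vanishing on $K$. After a change of variables, $J_t$ is a uniformly coercive quadratic functional with coefficients smooth in $t$. Its minimizer therefore moves by $O(t)$, and $\min J_t=J_t(U)+O(t^2)$. Finally,
\[
\p_tJ_t(U)\big|_{t=0}=\int\tfrac12(2-T)^2\dv X+(2-T)\big(2DX:D^2U+\Delta X\cdot\nabla U\big),
\]
and the terms of degree at most one in $U$ integrate to zero.
\end{proof}

The first variations of perimeter and area, $\delta P[X]=\int_{\p K}\tau\cdot DX\tau\,ds$ and $\delta A[X]=\int_{\p K}X\cdot n\,ds$, are also continuous in $K$. We call $K$ \emph{stationary with multiplier $\lam$} if $\delta E:=\delta P-\delta\Rel=\lam\,\delta A$. Taking $X=x$ near $K$, we then get
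\begin{equation}\label{poho}
P=2\Rel+2\lam|K|.
\end{equation}

\subsection{Bounds on the Released Energy}

Our upper bound comes from a decomposition into plane waves, a classical device for elliptical inclusions and cracks \cite{Wil}. Let $2h(\theta)$ be the width of $K$ in the direction $e_\theta$.

\begin{lemma}\label{lem:upper}
Every convex body satisfies $\Rel(K)\le\int_0^{2\pi}h^2\,d\theta$. Every compact convex set satisfies
\begin{equation}\label{geom}
\int_0^{2\pi}h^2\,d\theta\le\frac{\pi}{16}P^2,\qquad
\int_0^{2\pi}h^2\,d\theta\le\frac{2}{3\pi}P^2-\frac23|K|.
\end{equation}
Equality in the first inequality of \eqref{geom} holds only for segments, whose perimeter is twice their length.
\end{lemma}

\begin{proof}
The distribution $\Delta f$ is supported in $K$. Let $Q_{ij}=\frac12\langle\Delta f,x_ix_j\rangle$. Comparing $W$ with a cut-off polynomial in \eqref{orth}, we find
\begin{equation}\label{Q}
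\int f\,\Delta W=\tr(NQ)\quad\text{if }W\in\HH\text{ and }W=\tfrac12Nx\cdot x\text{ on }K.
\end{equation}
In particular $\tr Q=\|f\|^2=2\Rel$. Since $\hat f\in L^2$, the entire function $\widehat{\Delta f}=-|\xi|^2\hat f$ vanishes to second order at $0$. Hence $G_\theta(t)=\hat f(te_\theta)$ is entire, and $G_\theta(0)=Qe_\theta\cdot e_\theta$. By the Paley--Wiener theorem, it is the Fourier transform of a distribution $m$ supported in an interval of length $2h(\theta)$. This implies
\begin{equation}\label{1d}
|G_\theta(0)|^2\le\frac{h^2}{4}\int_\R|t|\,|G_\theta(t)|^2\,dt.
\end{equation}
Indeed, after translating, mollifying and slightly enlarging $h$, we may assume $m\in C_c^\infty(-h,h)$. The function $\phi=(h^2-s^2)_+^{1/2}$ satisfies $|D|\phi=1$ on $(-h,h)$. Thus $\int m=\langle|D|\phi,m\rangle$ and $\langle|D|\phi,\phi\rangle=\pi h^2/2$, and \eqref{1d} is the Cauchy--Schwarz inequality. By Plancherel's theorem in polar coordinates and Cauchy--Schwarz again,
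\[
\tr Q=\frac1{4\pi^2}\int_0^\pi\!\!\int_\R|t||G_\theta|^2\,dt\,d\theta
\ge\frac1{\pi^2}\int_0^\pi\frac{(Qe_\theta\cdot e_\theta)^2}{h^2}\,d\theta
\ge\frac{(\tr Q)^2}{2\int_0^{2\pi}h^2\,d\theta}.
\]
This proves the bound on $\Rel$.

Since $h(\theta)=\frac14\int_{\p K}|\tau\cdot e_\theta|\,ds$, the first inequality in \eqref{geom} is the triangle inequality in $L^2(d\theta)$. Equality forces all tangents to be parallel. For the second, let $c_j$ be the Fourier coefficients of the support function, whose even-frequency part is $h$. Hurwitz's formulas $P=2\pi c_0$ and $|K|=\pi\sum(1-j^2)|c_j|^2$ give $\int h^2\le2\pi c_0^2+\frac23(\pi c_0^2-|K|)$, as required.
\end{proof}

Our lower bound concerns linear images of $K$. Transplanting a trial function by linear maps and averaging over directions is an idea familiar from eigenvalue problems \cite{LS}. We identify symmetric trace-free matrices $B$ with points $(B_{11},B_{12})\in\R^2$, and set $p_K(B)=P(e^BK)$.

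\begin{lemma}\label{lem:affine}
There is a smooth function $\varrho_K(B)\le\Rel(e^BK)$ with $\varrho_K(0)=\Rel(K)$ such that
\[
\Delta\varrho_K(0)\ge8\Rel(K),\qquad\Delta p_K(0)=3P(K),\qquad|\nabla p_K(0)|<P(K).
\]
Both $\varrho_K$ and $p_K$ depend continuously on the convex body $K$ in $C^2_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution of the polar angle of $\xi$ under the probability measure proportional to $|\hat f(\xi)|^2d\xi$. Let $V'$ be the minimizer for $e^BK$, with $f'=\Delta V'$, and put $W=V'\circ e^B$. Then
\[
\widehat{\Delta W}(\xi)=|\xi|^2|e^{-B}\xi|^{-2}\,\widehat{f'}(e^{-B}\xi).
\]
By \eqref{Q} and the Cauchy--Schwarz inequality,
\[
\Rel(e^BK)\ge\varrho_K(B):=\Rel(K)\Big(\frac{\tr(e^{2B}Q)}{\tr Q}\Big)^2\Big(\int|e^{-B}e_\theta|^{-4}d\mu(\theta)\Big)^{-1}.
\]
Continuity follows from Lemma \ref{lem:var}.

Let $B$ correspond to $te_\omega$, and put $c_\omega(\theta)=\cos(2\theta-\omega)$. Then $|e^{\pm B}e_\theta|^2=\cosh2t\pm c_\omega\sinh2t$, and $\tr(e^{2B}Q)/\tr Q=\cosh2t+q_\omega\sinh2t$ for some number $q_\omega$. The coefficient of $t^2$ in $\varrho_K/\Rel(K)$ is
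\[
8-12\int c_\omega^2\,d\mu+4\Big(q_\omega-2\int c_\omega\,d\mu\Big)^2.
\]
Its average over $\omega$ is at least $2$, so $\Delta\varrho_K(0)\ge8\Rel$. Similarly, with $\tau=e_\theta$,
\[
p_K=\int_{\p K}\big(1+c_\omega t+(1-\tfrac12c_\omega^2)t^2\big)\,ds+O(t^3).
\]
This gives $\Delta p_K(0)=3P$ and $|\nabla p_K(0)|=|\int e^{2i\theta}ds|<P$.
\end{proof}

Lemma \ref{lem:upper} and the formula for $\varrho_K$, applied to a disc, recover the classical value $\Rel=\pi(a^2+b^2)$ for an ellipse with semi-axes $a,b$.

\section{Holomorphic Coordinates}\label{sec:holo}

In this section $K$ is any convex body with smooth boundary, and we identify $\R^2$ with $\C$. Let $z(\z)$ be a Riemann map from the upper half-plane $\UH$ onto $\Omega\cup\{\infty\}$, with its pole at $\z_\infty$. It is smooth up to the boundary, and the Schwarz--Christoffel formula reads
\begin{equation}\label{SC}
\frac{z''}{z'}=\frac1\pi\int_\R\frac{d\theta(\eta)}{\z-\eta}-\frac2{\z-\z_\infty}-\frac2{\z-\overline{\z_\infty}},\qquad d\theta=\kappa|z'|\,d\eta.
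\end{equation}
The measure $d\theta$ is nonnegative and has mass $2\pi$. We write $T(\z)$ for $T(z(\z))$. For real $\xi,\eta$ let
\[
d(\xi,\eta)=\big(z(\xi)-z(\eta)\big)\cdot n(\xi).
\]
Convexity means that $d\ge0$.

\begin{lemma}\label{lem:id}
The functions $T$ and $H=zT-2(U_x+iU_y)$ are the Poisson integrals in $\UH$ of the boundary values of $T$ and $zT$. For $\z\in\UH\setminus\{\z_\infty\}$, $\xi\in\R$ and any bounded interval $I$,
\begin{align}
0&=\int_\R\frac{z(\eta)-z(\z)}{(\eta-\z)^2}\,T(\eta)\,d\eta,\label{star}\\
\pi T(\xi)|z'(\xi)|&=\int_\R\frac{d(\xi,\eta)}{(\xi-\eta)^2}\,T(\eta)\,d\eta,\label{normal}\\
\pi\int_{z(I)}T^2n\,ds&=\int_I\int_{\R\setminus I}\frac{z(\xi)-z(\eta)}{(\xi-\eta)^2}\,T(\xi)T(\eta)\,d\eta\,d\xi.\label{force}
\end{align}
\end{lemma}

\begin{proof}
Since $H=zT-4U_{\bar z}$, we have $H_z=zT_z$, so $H$ is harmonic along with $T$. Near infinity $f$ is harmonic and square integrable, hence $O(|z|^{-2})$. Thus $H=-zf+4V_{\bar z}$ has finite Dirichlet integral there. Both $T$ and $H$ therefore extend harmonically to $\infty$, with $T(\infty)=2$. This proves the first assertion. Differentiating the Poisson integrals turns $H_\z=zT_\z$ into \eqref{star}.

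On $\p K$ we have $\p_n\nabla U=Tn$. So for fixed $\xi$, the harmonic function $z(\xi)T-H$ vanishes at $z(\xi)$ and has normal derivative $Tn$ there. Computing this derivative from the Poisson integral gives
\[
\pi T(\xi)|z'(\xi)|\,n(\xi)=\mathrm{p.v.}\int_\R\frac{z(\xi)-z(\eta)}{(\xi-\eta)^2}\,T(\eta)\,d\eta.
\]
The normal component is \eqref{normal}. To get \eqref{force}, multiply by $T(\xi)$ and integrate over $I$. The part over $I\times I$ vanishes by antisymmetry.
\end{proof}

Identity \eqref{force} is a form of the $J$-integral of fracture mechanics \cite{Rice}. Identity \eqref{normal} replaces the maximum principle, which is not available for $\Delta^2$.

\begin{lemma}\label{lem:pos}
We have $T>0$ on $\p K$, and hence in $\Omega$.
\end{lemma}

\begin{proof}
The level curves of the Green function of $\Omega$ with pole at infinity are convex. After rescaling, they deform a circle smoothly into $\p K$. Along this deformation the boundary values of $T$ vary continuously, by Lemma \ref{lem:var} and elliptic regularity, and they start at $T=2$. If the lemma fails, then for one of these curves $T\ge0$ and $T(\xi)=0$ at some point. By \eqref{normal}, $T$ vanishes at all boundary points off the tangent line $\ell$ at $z(\xi)$. Applying \eqref{normal} at a boundary point farthest from $\ell$ shows that $T$ vanishes at those on $\ell$ too. This contradicts $T(\infty)=2$.
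\end{proof}

\section{Regularity of the Free Boundary}\label{sec:reg}

Let $\Gamma$ be a Lipschitz graph through the center of the disc $B_2$. Let $U\in H^2(B_2)$ be biharmonic above $\Gamma$ and zero below it. Then $(U_y,-U_x)$ is a Stokes flow with no slip on $\Gamma$, and we can use two known results.
\begin{enumerate}[label=(E\arabic*)]
\item There are $p>4$ and $C$, depending only on the Lipschitz constant, with $\|D^2U\|_{L^p(B_{3/2})}\le C\|U\|_{H^2(B_2)}$. This is the $W^{1,p}$ estimate for the Stokes system in planar Lipschitz domains \cite{MW,GK}, applied to a cut-off of $U$.
\item If $\Gamma$ is $C^{k,\eps}$ with $k\ge1$ and $0<\eps<1$, then $U$ is $C^{k+1,\eps}$ up to $\Gamma$ in smaller discs, with the corresponding Schauder estimate \cite{GM}.
\end{enumerate}
As for minimizers \cite{FFLMo,FFLMi}, the point of the next lemma is that a corner concentrates too little elastic energy to balance surface tension.

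\begin{lemma}\label{lem:reg}
Suppose that $\Gamma$ is concave, that its Lipschitz constant, $\|U\|_{H^2(B_2)}$ and $|\lam|$ are at most $N$, and that $\delta P[X]-\delta\Rel[X]=\lam\,\delta A[X]$ for all $X\in C_c^\infty(B_2;\R^2)$. Then in $B_1$ the curve $\Gamma$ is smooth, $U$ is smooth up to $\Gamma$, and \eqref{P3} holds. The derivatives of each order are bounded in terms of $N$.
\end{lemma}

\begin{proof}
Take $X=(0,\chi)$, where $\chi\ge0$ is a standard cut-off between discs $B_r\subset B_{2r}$ centered on $\Gamma$. By \eqref{dR}, Poincar\'e's inequality and (E1),
\[
|\delta\Rel[X]|\le\frac Cr\int_{B_{2r}}|D^2U|^2\le Cr^{1-4/p}.
\]
Orient $\Gamma$ from left to right. By concavity, $\delta P[X]=\int\chi\,d(-\tau_2)$ is at least the oscillation of $\tau_2$ on $\Gamma\cap B_r$. Since $|\delta A[X]|\le Cr$, the curve is $C^{1,\eps}$ with $\eps=1-4/p$. By (E2), $U$ is $C^{2,\eps}$ up to $\Gamma$.

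Above $\Gamma$, the integrand in \eqref{dR} equals $\dv(\frac12T^2X)-T\Delta(X\cdot\nabla U)$. The function $X\cdot\nabla U$ vanishes on $\Gamma$ and has normal derivative $TX\cdot n$ there. Green's formula applies, since $|\nabla T|\le C\operatorname{dist}(\cdot,\Gamma)^{\eps-1}$, and it gives
\begin{equation}\label{had}
\delta\Rel[X]=\frac12\int_\Gamma T^2\,X\cdot n\,ds.
\end{equation}
Thus \eqref{P3} holds weakly, and $\Gamma$ is $C^{2,\eps}$. We now use (E2) and \eqref{P3} alternately.
\end{proof}

Conversely, \eqref{had} shows that smooth solutions are stationary, so the bounds of Lemma \ref{lem:reg} apply to them.

\section{The Family of Solutions}\label{sec:pass}

Fix $\Lam\in(0,\frac38)$. Let $\XX$ be the space of convex bodies with area at least $\pi\Lam^2$ and Steiner point at the origin. We recenter deformed bodies without comment. Closed bounded subsets of $\XX$ are compact, by Blaschke's theorem. Balls in $\XX$ are path connected through Minkowski combinations, by the Brunn--Minkowski inequality.

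The disc of radius $\Lam$ has energy $E_0=2\pi\Lam(1-\Lam)$. Following \cite{AR}, we define
\[
c=c(\Lam)=\inf\max_tE(K_t),
\]
where the infimum is over all paths $K_t$ in $\XX$ from this disc to the set $\{E<E_0\}$.

\subsection{The Energy Barrier}

\begin{lemma}\label{lem:level}
We have $c\ge E_0+\frac{8\pi}3(\frac38-\Lam)^2$. Moreover, $c-E_0\to0$ as $\Lam\to\frac38$, and $c\to\frac4\pi$ as $\Lam\to0$.
\end{lemma}

\begin{proof}
On $\XX$ we have $P\ge2\pi\Lam$ and, by Lemma \ref{lem:upper},
\[
E\ge P-\frac2{3\pi}P^2+\frac{2\pi}3\Lam^2.
\]
The right side equals $E_0$ at $P=2\pi\Lam$ and increases to $E_0+\frac{8\pi}3(\frac38-\Lam)^2$ at $P=\frac{3\pi}4$. Every admissible path must reach this perimeter, which gives the first claim. We also have $E\ge P-\frac\pi{16}P^2$. For small $\Lam$ this exceeds $E_0$ when $\frac{3\pi}4\le P\le\frac8\pi$. The path must then reach $P=\frac8\pi$, so $c\ge\frac4\pi$.

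For upper bounds we use the ellipses with semi-axes $a=\Lam e^t$ and $b=\Lam e^{-t}$, $t\ge0$. They satisfy $E\le4a+4b-\pi a^2$, whence $c\le\frac4\pi+4\Lam$. With $u=\cosh2t-1$, expanding the perimeter gives
\[
E-E_0=2\pi\Lam\Big[\Big(\frac38-\Lam\Big)u-\frac{15}{256}u^2+O(u^3)\Big].
\]
Hence $c-E_0=O((\frac38-\Lam)^2)$.
\end{proof}

Let $\WW$ be the component of $\{E<c\}$ that contains the disc, and let $\WW'=\{E<c\}\setminus\WW$. Both sets are open. The definition of $c$ shows that
\begin{equation}\label{well}
E\ge E_0>0\quad\text{on }\WW.
\end{equation}
A convex body of diameter $D$ contains ellipses with major axis arbitrarily close to $D$, so $E\le\pi D-\frac\pi4D^2$. Thus $\overline\WW$ is compact.

\subsection{Construction of the Solutions}

We call $K\in\XX$ a \emph{pass point} if $E(K)=c$ and either $K\in\overline\WW\cap\overline{\WW'}$ or $K$ is a local minimizer of $E$ on $\XX$. The next lemma adapts to convex bodies the principle that a mountain pass has Morse index at most one \cite{Hof,LaS}.

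\begin{lemma}\label{lem:pass}
Every pass point has area $\pi\Lam^2$ and is stationary with a multiplier $\lam\ge0$.
\end{lemma}

\begin{proof}
Let $K$ be a pass point. Suppose that $\delta E[X]<0$ for some $X$, and that either $|K|>\pi\Lam^2$ or $\delta A[X]>0$. Let $K'_t$ be the convex hull of $\Phi_tK'$. Taking the convex hull does not increase $P$, and does not decrease $\Rel$ or the area. So by Lemma \ref{lem:var} there are $t_0,\eps>0$ and a ball $\NN$ around $K$ such that
\[
K'_t\in\XX,\qquad E(K'_t)\le E(K')-\eps t\qquad(K'\in\NN,\ 0\le t\le t_0).
\]
In particular $K$ is not a local minimizer. After shrinking $\NN$, the set $\{K'_{t_0}:K'\in\NN\}$ is a connected subset of $\{E<c\}$. Every point of $\NN\cap\{E<c\}$ is joined to it within $\{E<c\}$. So $\NN$ cannot meet both $\WW$ and $\WW'$, a contradiction.

If $|K|=\pi\Lam^2$, we have shown that $\delta A[X]>0$ implies $\delta E[X]\ge0$. Hence $\delta E=\lam\,\delta A$ with $\lam\ge0$.

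It remains to exclude $|K|>\pi\Lam^2$. In that case $\delta E=0$, and $P=2\Rel$ by \eqref{poho}. Consider
\[
\Psi_K(s,B)=e^sp_K(B)-e^{2s}\varrho_K(B)\ge E(e^se^BK).
\]
Equality holds at the origin, which is therefore a critical point of $\Psi_K$. Thus $\nabla p_K(0)=\nabla\varrho_K(0)$. At the origin, Lemma \ref{lem:affine} gives
\[
\p_s^2\Psi_K=-P,\qquad\p_s\nabla_B\Psi_K=-\nabla p_K,\qquad\Delta_B\Psi_K\le3P-8\Rel=-P.
\]
The Schur complement of the entry $\p_s^2\Psi_K$ in the Hessian has trace at most $-P+|\nabla p_K|^2/P<0$. So the Hessian is negative definite on a plane. Choose a small disc $\mathcal D$ about $0$ in this plane, and then a small ball $\NN$ around $K$. For all $K'\in\NN$, the function $\Psi_{K'}$ is concave on $\mathcal D$ and less than $c$ on $\p\mathcal D$, and the bodies $e^se^BK'$ with $(s,B)\in\mathcal D$ belong to $\XX$. Those with $(s,B)\in\p\mathcal D$ and $K'\in\NN$ form a connected subset of $\{E<c\}$. A concave function on $\mathcal D$ is nonincreasing along some radius, so every point of $\NN\cap\{E<c\}$ is joined to that subset within $\{E<c\}$. Also $K$ is not a local minimizer. This is the same contradiction as before.
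\end{proof}

\begin{thm}\label{thm:pass}
For every $\Lam\in(0,\frac38)$ there is $K_\Lam\in\overline\WW$ with $E(K_\Lam)=c(\Lam)$ and area $\pi\Lam^2$ which solves \eqref{P1}--\eqref{P3} with $\lam\ge0$. It is smooth, has positive curvature, and is not a disc. Parts (a) and (b) of Theorem \ref{thm:main} hold for any choice of such bodies.
\end{thm}

\begin{proof}
Any element of $\overline\WW\cap\overline{\WW'}$ has energy $c$ and is a pass point. Suppose this intersection is empty. For small $\eps$, every admissible path crosses the compact set $S_\eps$ of bodies at distance $\eps$ from $\overline\WW$, and $S_\eps$ misses $\overline{\WW'}$. So $S_\eps$ contains a body with $E\le c$. This body is not in the closure of $\{E<c\}$, so it is a local minimizer with energy $c$. We apply Lemma \ref{lem:pass} and let $\eps\to0$ along a subsequence. The multipliers converge by \eqref{poho}, and stationarity passes to the limit.

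In both cases we obtain a stationary $K_\Lam\in\overline\WW$ with energy $c$, area $\pi\Lam^2$ and $\lam\ge0$. It is a smooth solution by Lemma \ref{lem:reg}, and $\kappa>0$ by Lemma \ref{lem:pos}. It is not a disc because $c>E_0$.

To prove (a), let $\Lam_j\to\frac38$ and $K_{\Lam_j}\to K$. Then $K$ is also a limit of bodies $K_j\in\WW(\Lam_j)$, and $E(K)=\frac58\cdot\frac{3\pi}4$ by Lemma \ref{lem:level}. Suppose $K$ is not the disc of radius $\frac38$. The isoperimetric inequality gives $P(K)>\frac{3\pi}4$, so $\Rel(K)>\frac38P(K)$. By Lemma \ref{lem:affine}, $p_K-\varrho_K$ has negative Laplacian at $0$. Hence there are $B$ and $t_0,\eps>0$ such that for large $j$, with a suitable choice of sign,
\[
E(e^{\pm tB}K_j)\le E(K_j)-\eps t^2\qquad(0\le t\le t_0).
\]
This path preserves area, so it stays in $\WW(\Lam_j)$. Since $c-E_0\to0$, it ends below $E_0$. This contradicts \eqref{well}.

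To prove (b), integrate \eqref{P3} to get $\lam P\le2\pi$. Thus $0\le\lam|K_\Lam|\le\pi\Lam$. By \eqref{poho}, $c=\frac12P+\lam|K_\Lam|$. As $\Lam\to0$ we therefore have $P\to\frac8\pi$ and $\Rel\to\frac4\pi=\frac\pi{16}(\frac8\pi)^2$. By Lemma \ref{lem:upper}, every limit of $K_\Lam$ is a segment of length $\frac4\pi$.
\end{proof}

\begin{rmk}
Consider any Hausdorff-continuous, area-preserving deformation of the disc, through regions bounded by rectifiable Jordan curves, that ends below the energy $E_0$. Taking convex hulls shows that its energy must somewhere be at least $c(\Lam)$. So the barrier cannot be lowered by leaving the class of convex voids.
\end{rmk}

\section{The Limiting Shape}\label{sec:tip}

In this section $K$ runs through a sequence $K_\Lam$ with $\Lam\to0$. We suppress the index and pass to subsequences freely. Place a diameter of $K$ on $[-2a,0]$, so that
\[
K=\{-r+iy:\ 0\le r\le2a,\ -w_-(r)\le y\le w_+(r)\}.
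\]
The functions $w_\pm$ are concave and vanish at both ends. Put
\[
w=w_++w_-,\qquad\al(r)=\frac{w}{r},\qquad g(r)=1-\frac{rw'}{w}\ge0.
\]
The aperture $\al$ decreases in $r$. The quantity $g$ equals $0$ for a wedge and $1$ for a slot with parallel sides. Since $-w_\pm''\ge\kappa\ge\lam\ge0$ and $\max w=2b$, we have
\begin{equation}\label{elem}
|w_\pm'(r)|\le\al(r),\qquad\lam\le Cb,\qquad b\le C\al(r)\qquad(0<r\le a).
\end{equation}

\subsection{Blow-up at a Tip}

To \emph{blow up at scale $r$} means to replace $K$, $U$, $\lam$ by $K/r$, $r^{-3/2}U(r\,\cdot)$, $r\lam$. This preserves \eqref{P2}, \eqref{P3} and Lemma \ref{lem:id}. We then normalize the Riemann map so that $z(0)=0$, $\Rea z(1)=-1$, and $z(\infty)$ is the far end of the diameter. We set
\[
d\mu=\frac{1+|z(\eta)|}{1+\eta^2}\,T(\eta)\,d\eta,\qquad m=\mu(\R).
\]
The measure $\mu$ is positive by Lemma \ref{lem:pos}.

Suppose that $r\to0$ and $\al=\al(r)$ stays bounded. By concavity, the blown-up bodies satisfy
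\begin{equation}\label{cone}
x\le0,\qquad|y|\le2\al(1+|x|).
\end{equation}
They converge to a closed convex set $K_\infty$ containing the ray $(-\infty,0]$. They are uniformly locally connected in the spherical metric. So Carath\'eodory convergence of the Riemann maps is uniform up to the boundary in that metric \cite[Theorem 1.8 and Corollary 2.4]{Pom}. The limit map sends $\UH$ onto $\C\setminus K_\infty$ and $\infty$ to $\infty$. In particular $\z_\infty\to\infty$. Integrating \eqref{SC} from $i$ then shows that $z'$ is uniformly bounded on bounded sets.

\begin{lemma}\label{lem:compact}
If in addition $m$ is bounded, then $U$ is bounded in $H^2_{\rm loc}$, and $\p K$, $U$ and $z$ converge smoothly up to the boundary on bounded sets. When $K_\infty$ is the ray, the smooth convergence holds away from the origin, on each face separately.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:id}, $T$ and $H$ are bounded in $L^{3/2}$ on bounded subsets of $\UH$. As $z'$ is bounded there, $\Delta U$ and $\nabla U$ are bounded in $L^{3/2}_{\rm loc}(\R^2)$. Since $U(0)=0$, $U$ is bounded in $W^{2,3/2}_{\rm loc}\subset H^1_{\rm loc}$. The identity $\int T\Delta(\chi^4U)=0$, for cut-offs $\chi$, now gives the $H^2_{\rm loc}$ bound. Lemma \ref{lem:reg} gives the smooth convergence of $\p K$ and $U$. The imaginary part of $z^{-1}$ is positive, harmonic and zero on $\p K$, so Schauder estimates and Hopf's lemma give the smooth convergence of $z$.
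\end{proof}

Let $T_0=\frac2{\sqrt\pi}\Rea z^{-1/2}$. This is the stress trace of an opening-mode crack tip at Griffith's threshold.

\begin{lemma}\label{lem:slow}
Suppose that $r\to0$ and $\al=\al(r)\to0$, and blow up at scale $r$. Then $m\to4\sqrt\pi$, and $T\to T_0$ locally uniformly off the ray. At the two points of $\p K$ with $\Rea z=-1$ we have $T=O(\al)$. If also $g(r)\to0$, then at these points
\[
T=\frac{\al}{2\sqrt\pi}\,(1+o(1)).
\]
\end{lemma}

\begin{proof}
Here $K_\infty$ is the ray and $z(\z)\to-\z^2$. We proceed in four steps.

\emph{Step 1: $m$ is bounded.} Let $\mu/m\to\nu+\nu_\infty\delta_\infty$ weakly on $\R\cup\{\infty\}$. By \eqref{cone}, $z/(1+|z|)$ is uniformly close to $-1$ for large real $\eta$. Dividing \eqref{star} by $m$, we obtain in the limit
\[
\int_\R\frac{\z+\eta}{\z-\eta}\,d\nu(\eta)=\nu_\infty\qquad(\z\in\UH).
\]
Letting $\z\to i\infty$ gives $\nu(\R)=\nu_\infty=\frac12$. The Cauchy transform of $\eta\,d\nu$ then vanishes, so $\nu=\frac12\delta_0$.

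Apply \eqref{force} with $I=\{\xi\in\R:\Rea z(\xi)>-1\}$, which tends to $(-1,1)$. The real part of the left side is at most $2\pi\int\kappa\,(n_1)_+\,ds=4\pi$. On the right side the real part of the integrand is nonnegative, and the pairs with $\xi$ near $0$ and $\eta$ near $\infty$ contribute $(\frac14+o(1))m^2$. So $m$ is bounded, say $m\to2M$. Then $\mu\to M\delta_0+M\delta_\infty$ and $T\to\frac M\pi\Rea z^{-1/2}$.

\emph{Step 2: $T=O(\al)$ on compact subsets of $\R\setminus\{0\}$.} There the faces are graphs of size $O(\al)$, and they are bounded in every $C^k$ by Lemma \ref{lem:compact}. By interpolation $\kappa=O(\al^{3/4})$, so $T=O(\al^{3/8})$ by \eqref{P3}. In \eqref{normal}, the range $|\eta-\xi|\le\frac12|\xi|$ thus contributes $O(\al^{9/8})$. Elsewhere $d(\xi,\eta)\le C\al(1+|z(\eta)|)$, by \eqref{cone} and $n_1(\xi)=O(\al)$. That range contributes $O(\al m)$.

\emph{Step 3: the balance of forces.} Put $Y=-\int_{|\eta|>2}z(\eta)T(\eta)\eta^{-2}d\eta$. Then $\Rea Y\to M$ and $\Ima Y=O(\al)$. Let $w_\pm'$ be the slopes at the ends of $z(I)$. By \eqref{P3}, the left side of \eqref{force} is
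\[
2\pi\int_{z(I)}(\kappa-\lam)n\,ds=4\pi+o(1)+i\big[2\pi(w_-'-w_+')+o(\al)\big].
\]
On the right side, the kernel is $O(|\xi-\eta|^{-1})$ near the diagonal and $O((1+|z(\eta)|)/(1+\eta^2))$ elsewhere. Its imaginary part obeys the same bounds with an extra factor $\al$. Fix $\eps>0$. By Step 2, the pairs with $|\xi|>\eps$ or $|\eta|<1/\eps$ contribute $o(1)+i\,o(\al)$. The other pairs contribute $MY$, up to an error whose real part is $O(\eps)+o(1)$ and whose imaginary part is $O(\eps\al)+o(\al)$. Letting $\eps\to0$, we find
\[
M=2\sqrt\pi,\qquad\Ima Y=\sqrt\pi\,(w_-'-w_+')+o(\al).
\]

\emph{Step 4: the case $g\to0$.} Apply \eqref{normal} at an endpoint $\xi$ of $I$. There $|z'|\to2$, and $n$ is a real multiple $1+o(1)$ of $w_\pm'\pm i$. By Step 2, the range $\eps<|\eta|<1/\eps$ contributes $o(\al)$. Up to $O(\eps\al)+o(\al)$, the range $|\eta|>1/\eps$ contributes
\[
Mw_\pm'\pm\Ima Y=\sqrt\pi\,w'+o(\al)=\sqrt\pi\,(1-g)\al+o(\al).
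\]
In the blown-up variables, concavity gives $0\le z(\xi)\cdot n(\xi)\le g\al$ and $w(s)\le(g+s)\al$. So the range $|\eta|<\eps$ contributes $O((g+\eps^2)\al)$. Altogether $2\pi T(\xi)=\sqrt\pi\,\al+o(\al)$.
\end{proof}

We return to the original variables. Arguing by contradiction from Lemmas \ref{lem:compact} and \ref{lem:slow}, we obtain $\delta_0>0$ and $C$ with the following property. Whenever $r\le\delta_0$ and $\al(r)\le\delta_0$, the blow-up at scale $r$ has $m\le C$, and
\begin{equation}\label{rough}
\int_{B_r}|D^2U|^2\le Cr,\qquad\kappa\le-w_\pm''(r)\le C\Big(\frac{\al(r)^2}{r}+\lam\Big).
\end{equation}
For fixed $\delta\le\delta_0$, define $r_\delta$ by $\al(r_\delta)=\delta$. Then $r_\delta\le2b/\delta\to0$. By Lemma \ref{lem:compact}, the blow-ups at scale $r_\delta$ converge smoothly to an unbounded smooth convex void on whose boundary $\kappa=\frac12T^2$. We call such a limit a \emph{tip profile}.

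\subsection{Exclusion of Slots}

To use the last part of Lemma \ref{lem:slow}, we must show that $K$ does not end in a slot.

\begin{lemma}\label{lem:slot}
For every tip profile, the function $w$ is unbounded.
\end{lemma}

\begin{proof}
In this proof $K,U,T,z$ denote the limiting objects. Suppose that $w$ is bounded. By \eqref{rough}, $T=O(|z|^{-3/2})$ on $\p K$ and $\int_{B_R}|D^2U|^2=O(R)$. In particular $U=O(|z|^{3/2})$. By Lemma \ref{lem:slow} and a diagonal argument, $T\sim T_0$ as $z\to+\infty$ along the real axis.

\emph{Step 1: $T-T_0\in L^2(\R^2)$.} The sets $K/R$ converge to the ray, so $z(R\z)/|z(R)|\to-\z^2$ locally uniformly on $\overline\UH$. Iterating over dyadic scales gives $|z(\z)|=|\z|^{2+o(1)}$. Hence $\Rea\sqrt z$, $zT$ and $\eta^2T$ belong to $L^2(\R)$. The total curvature of $\p K$ is $\pi$, so the limit of \eqref{SC} gives $z'=O(|\z|)$.

We next pass to the limit in Lemma \ref{lem:id}, using the bound on $m$. We find that $T$ is the Poisson integral of its boundary values. We also find that the integral in \eqref{star} is independent of $\z$, since mass of $\mu$ that escapes to infinity contributes only a constant.

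The function $i\sqrt z$ maps $\UH$ into itself and is unbounded on the imaginary axis. By the Nevanlinna representation, after a real affine change of $\z$ we have $i\sqrt z=\z+u_1$ with $u_1$ in the Hardy space $H^2(\UH)$. Put $M_j=\int\eta^jT\,d\eta$ for $j=0,1$. Then $T=\Rea F$, where
\[
F(\z)=\frac i\pi\int_\R\frac{T(\eta)\,d\eta}{\z-\eta}=\frac i\pi\Big(\frac{M_0}\z+\frac{M_1+u_2}{\z^2}\Big),\qquad u_2\in H^2(\UH).
\]
As $\z\to i\infty$ we have $z=-\z^2+o(|\z|)$, so the integral in \eqref{star} equals $M_0+2M_1/\z+o(1/|\z|)$. Thus $M_1=0$. Also $M_0=2\sqrt\pi$, because $T\sim T_0$. It follows that
\[
\Big|F-\frac{2}{\sqrt{\pi z}}\Big|\,|z'|\le C\big(|u_1|+|u_2|\big)|\z|^{-9/10}\quad\text{for large }|\z|.
\]
The right side is square integrable there, since $u_1,u_2$ are uniformly square integrable on horizontal lines. Inside $K$ we have $T=0$, and $T_0=O(|z|^{-3/2})$ at infinity. This completes the step.

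\emph{Step 2: a competitor.} For a bounded function $k\ge0$ on $(-\frac\pi2,\frac\pi2)$, set
\[
U_k(x)=\frac8{3\pi^{3/2}}\int_{-\pi/2}^{\pi/2}\sqrt{\cos\theta}\,\big(x\cdot e_\theta-k(\theta)\big)_+^{3/2}d\theta.
\]
This $C^1$ function vanishes with its gradient on the ray. Symmetrizing under $\theta\mapsto\varphi-\theta$ gives
\[
\int\sqrt{\frac{\cos\theta}{\cos(\theta-\varphi)}}\,d\theta=\pi\cos\frac\varphi2\qquad(|\varphi|<\pi),
\]
where the integral is over the range in which both cosines are positive. Hence $\Delta U_0=T_0$. The Fourier transform of $s_+^{-1/2}$ has modulus $\sqrt{\pi/|t|}$, so Plancherel's theorem in polar coordinates yields
\begin{equation}\label{comp}
\|\Delta(U_k-U_0)\|^2=\frac4{\pi^2}\int_{-\pi/2}^{\pi/2}\cos\theta\int_\R\frac{|e^{-itk(\theta)}-1|^2}{t^2}\,dt\,d\theta=\frac8\pi\int_{-\pi/2}^{\pi/2}k\cos\theta\,d\theta.
\end{equation}

Take $k(\theta)=\sup_{x\in K}x\cdot e_\theta$, which is bounded because $w$ is. Then $U_k=0$ on $K$. The functions $v=U-U_0$ and $\tilde v=U_k-U_0$ have Laplacians in $L^2$ and are $O(|x|^{3/2})$, so they belong to $\HH$. Both vanish with their gradients on the ray. By Poincar\'e's inequality on annuli,
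\begin{equation}\label{ann}
\int_{B_{2R}\setminus B_R}|D^2v|^2+R^{-2}|\nabla v|^2+R^{-4}v^2\to0\qquad(R\to\infty),
\end{equation}
and likewise for $\tilde v$. Let $\chi_R$ be a standard cut-off between $B_R$ and $B_{2R}$. Since $\Delta v$ is harmonic outside $K$ and $v=\tilde v$ on $K$, we have $\int\Delta v\,\Delta(\chi_R(v-\tilde v))=0$. Letting $R\to\infty$ gives $\|\Delta v\|\le\|\Delta\tilde v\|$.

\emph{Step 3: the dilation identity.} We now evaluate the $M$-integral of \cite{KS}. Put $\phi=\Delta v=T-T_0$ and
\[
Z=x\cdot\nabla U-\tfrac32U=x\cdot\nabla v-\tfrac32v.
\]
On $\p K$ we have $Z=0$ and $\p_nZ=T\,x\cdot n$. In $\Omega$ we have $\Delta Z=x\cdot\nabla\phi+\frac12\phi$. Green's formula gives
\[
\int_\Omega\phi\,\Delta(\chi_RZ)=-\int_{\p K}\chi_R\,\phi T\,x\cdot n\,ds.
\]
The singularity of $T_0$ at the origin is harmless, since $Z$ and $x\cdot n$ are $O(|x|^2)$ there. By \eqref{ann}, the left side tends to $-\frac12\int_\Omega\phi^2-\frac12\int_{\p K}\phi^2x\cdot n\,ds$. Therefore
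\[
\int_\Omega\phi^2=\int_{\p K}(T^2-T_0^2)\,x\cdot n\,ds.
\]
Since $\dv(T_0^2x)=T_0^2$, we also have $\int_K\phi^2=\int_{\p K}T_0^2\,x\cdot n\,ds$. Adding, and using $T^2=2\kappa$, we get $\|\Delta v\|^2=2\int k\,d\theta$. Together with Step 2 and \eqref{comp}, this gives
\[
\int_{-\pi/2}^{\pi/2}\frac{k(\theta)}{\cos\theta}\Big(\cos\theta-\frac4\pi\cos^2\theta\Big)d\theta\le0.
\]
The function $k/\cos\theta$ is convex in $\tan\theta$, nonnegative, and zero at $\theta=0$. So it is nondecreasing in $|\theta|$ on each half of the interval, and it is not identically zero. On each half the bracket has integral zero and changes sign once, from negative to positive as $|\theta|$ grows. The integral is therefore positive, a contradiction.
\end{proof}

\begin{lemma}\label{lem:g}
If $r\to0$ and $\al(r)\to0$, then $g(r)\to0$. For fixed small $r$, we have $\limsup g(r)\le Cr$.
\end{lemma}

\begin{proof}
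Let a dot denote $r\frac d{dr}$. By \eqref{elem} and \eqref{rough}, on $[r_\delta,\delta]$ we have
\[
\dot\al=-g\al,\qquad\dot g=-g(1-g)-\frac{rw''}\al\le-g(1-g)+C_1(\al+r).
\]
Fix $\delta\le\delta_0$ with $8C_1\delta<1$. On the tip profile, $\beta=1-g=\dot w/w$ takes values in $[0,1]$ and satisfies $\dot\beta\ge\beta(1-\beta)-C_1\al$ for $r\ge1$. Suppose that $\beta\le\frac12$ for all $r\ge1$. Then $\al\le\delta r^{-1/2}$, so $r\frac d{dr}(r^{-1/2}\beta)\ge-C_1\delta/r$. Integrating to infinity gives $\beta\le C_1\delta r^{-1/2}$. This makes $w$ bounded, contrary to Lemma \ref{lem:slot}.

So there is $L\ge1$ such that, along our sequence, $g(Lr_\delta)<\frac12$ eventually. By the choice of $\delta$, we have $g<\frac12$ on all of $[Lr_\delta,\delta]$. There $\dot g\le-\frac12g+C_1(\al+r)$ and $\dot\al\ge-\frac12\al$. For $0<\eps<1$, integrating over $[\eps r,r]$ gives
\[
g(r)\le\sqrt\eps+2C_1\big(\eps^{-1/2}\al(r)+r\big)\qquad(Lr_\delta/\eps\le r\le\delta).
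\]
Concavity gives $\al(r)\ge\delta r_\delta/2r$ for $r_\delta\le r\le a$, so $\al(r)\to0$ forces $r/r_\delta\to\infty$. Both claims follow on letting $\eps\to0$.
\end{proof}

\subsection{The Lens and Its Tips}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
We begin away from the tips, with no blow-up and with the normalization $\Rea z(1)=-a$. The Riemann maps converge to that of the limiting segment. The integral $\int T(1+\eta^2)^{-1}d\eta$ is bounded because $T(\z_\infty)=2$. The functions $U$ are bounded in $H^2_{\rm loc}$, because $\Rel$ is bounded and $U$, $\nabla U$ vanish on the diameter. So Step 2 of the proof of Lemma \ref{lem:slow} applies with $b$ in place of $\al$. Away from the tips it gives $T=O(b)$, and hence $-w_\pm''=\lam+O(b^2)$.

Thus $w_+/b$ and $w_-/b$ converge locally in $C^1$ to nonnegative polynomials with the same constant second derivative. By Lemma \ref{lem:g} their sum $\bar w$ satisfies $\bar w-r\bar w'\le Cr\bar w$ for small $r$, so $\bar w(0)=0$. The same holds at the other tip. By concavity the convergence is uniform, and $\max w=2b$ gives
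\[
w_\pm(r)=b\,\frac{r(2a-r)}{a^2}+o(b).
\]
Comparing areas, $\frac83ab\sim\pi\Lam^2$. Since $a\to\frac2\pi$, we get $b\sim\frac{3\pi^2}{16}\Lam^2$.

Now fix a small $\eps>0$. By Lemmas \ref{lem:slow} and \ref{lem:g}, there is $\delta\le\min(\eps,\delta_0)$ such that eventually $g\le\eps$ and $T^2=(1+O(\eps))\al^2/4\pi r$ on both faces over $[r_\delta,\delta]$. Adding \eqref{P3} on the two faces, we obtain
\[
\Big(\frac1{w'}\Big)'=\big(1+O(\eps)\big)\Big(\frac1{4\pi r}+\frac{2\lam}{(w')^2}\Big)\qquad(r_\delta\le r\le\delta).
\]
We integrate over this interval. At its ends, $1/w'(\delta)=(1+O(\eps))\,a/4b$ and $1/w'(r_\delta)=O(1/\delta)=o(1/b)$. Since $w'$ decreases and $\lam\le Cb$, the term containing $\lam$ contributes $O(\eps/b)$. Hence, eventually,
\[
\log\frac1{r_\delta}=\big(1+O(\eps)\big)\frac{\pi a}b.
\]

By the smooth convergence to a tip profile, the largest curvature over $0\le r\le r_\delta$ is comparable to $1/r_\delta$. Over $[r_\delta,\delta]$ the curvature is at most $C/r_\delta$ by \eqref{rough}, and over $[\delta,a]$ it is bounded. So $\log\kappa_{\max}=\log(1/r_\delta)+O(1)$. The other half of $\p K$ is treated in the same way. Since $\eps$ and the sequence $\Lam\to0$ were arbitrary, \eqref{law} follows.
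\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} A. Ambrosetti and P. H. Rabinowitz, \emph{Dual variational methods in critical point theory and applications}, J. Funct. Anal. 14 (1973), 349--381.

\bibitem{AT} R. J. Asaro and W. A. Tiller, \emph{Interface morphology development during stress corrosion cracking: Part I. Via surface diffusion}, Metall. Trans. 3 (1972), 1789--1796.

\bibitem{CJP} G. M. Capriani, V. Julin and G. Pisante, \emph{A quantitative second order minimality criterion for cavities in elastic bodies}, SIAM J. Math. Anal. 45 (2013), 1952--1991.

\bibitem{FFLMi} I. Fonseca, N. Fusco, G. Leoni and V. Millot, \emph{Material voids in elastic solids with anisotropic surface energies}, J. Math. Pures Appl. 96 (2011), 591--639.

\bibitem{FFLMo} I. Fonseca, N. Fusco, G. Leoni and M. Morini, \emph{Equilibrium configurations of epitaxially strained crystalline films: existence and regularity results}, Arch. Ration. Mech. Anal. 186 (2007), 477--537.

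\bibitem{FJM} N. Fusco, V. Julin and M. Morini, \emph{The surface diffusion flow with elasticity in the plane}, Comm. Math. Phys. 362 (2018), 571--607.

\bibitem{FM} N. Fusco and M. Morini, \emph{Equilibrium configurations of epitaxially strained elastic films: second order minimality conditions and qualitative properties of solutions}, Arch. Ration. Mech. Anal. 203 (2012), 247--327.

\bibitem{Gao} H. Gao, \emph{The hypocycloid cavity: a path from a Griffith slit crack to a cusped cycloid surface}, Proc. Roy. Soc. London A 448 (1995), 465--483.

\bibitem{GK} J. Geng and J. Kilty, \emph{The $L^p$ regularity problem for the Stokes system on Lipschitz domains}, J. Differential Equations 259 (2015), 1275--1296.

\bibitem{GM} M. Giaquinta and G. Modica, \emph{Non linear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math. 330 (1982), 173--214.

\bibitem{Gri} A. A. Griffith, \emph{The phenomena of rupture and flow in solids}, Philos. Trans. Roy. Soc. London A 221 (1921), 163--198.

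\bibitem{Grin} M. A. Grinfeld, \emph{Instability of the separation boundary between a non-hydrostatically stressed elastic body and a melt}, Soviet Phys. Dokl. 31 (1986), 831--834.

\bibitem{Hof} H. Hofer, \emph{A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem}, J. London Math. Soc. 31 (1985), 566--570.

\bibitem{KS} J. K. Knowles and E. Sternberg, \emph{On a class of conservation laws in linearized and finite elastostatics}, Arch. Ration. Mech. Anal. 44 (1972), 187--211.

\bibitem{KKM} P. Kohlert, K. Kassner and C. Misbah, \emph{Large-amplitude behavior of the Grinfeld instability: a variational approach}, arXiv:cond-mat/0208297.

\bibitem{LLN} C. Labourie, A. Lemenant and M. Nahon, \emph{Regularity of planar Griffith minimizers with connected cracks through a monotonicity formula}, arXiv:2611.09562.

\bibitem{LS} R. S. Laugesen and B. A. Siudeja, \emph{Sums of Laplace eigenvalues---rotationally symmetric maximizers in the plane}, J. Funct. Anal. 260 (2011), 1795--1823.

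\bibitem{LaS} A. C. Lazer and S. Solimini, \emph{Nontrivial solutions of operator equations and Morse indices of critical points of min-max type}, Nonlinear Anal. 12 (1988), 761--775.

\bibitem{MW} M. Mitrea and M. Wright, \emph{Boundary value problems for the Stokes system in arbitrary Lipschitz domains}, Ast\'erisque 344 (2012).

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Rice} J. R. Rice, \emph{A path independent integral and the approximate analysis of strain concentration by notches and cracks}, J. Appl. Mech. 35 (1968), 379--386.

\bibitem{SMV} M. Siegel, M. J. Miksis and P. W. Voorhees, \emph{Evolution of material voids for highly anisotropic surface energy}, J. Mech. Phys. Solids 52 (2004), 1319--1353.

\bibitem{SM} B. J. Spencer and D. I. Meiron, \emph{Nonlinear evolution of the stress-driven morphological instability in a two-dimensional semi-infinite solid}, Acta Metall. Mater. 42 (1994), 3629--3641.

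\bibitem{SW} Z. Suo and W. Wang, \emph{Diffusive void bifurcation in stressed solid}, J. Appl. Phys. 76 (1994), 3410--3421.

\bibitem{WS} W. Wang and Z. Suo, \emph{Shape change of a pore in a stressed solid via surface diffusion motivated by surface and elastic energy variation}, J. Mech. Phys. Solids 45 (1997), 709--729.

\bibitem{Wil} J. R. Willis, \emph{The stress field around an elliptical crack in an anisotropic elastic medium}, Internat. J. Engrg. Sci. 6 (1968), 253--263.

\end{thebibliography}

\end{document}
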